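# The semiclassical limit of Liouville theory from log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin, Rhodes and Vargas proved that, as $\gamma\to0$, the Liouville field on the sphere concentrates on the hyperbolic metric with prescribed conical singularities and has massive free field fluctuations. Their hard step is a uniform exponential moment bound, obtained by a multiscale analysis of Gaussian multiplicative chaos. We show that a second moment computation suffices. The relevant functional is convex in the field, so its distribution function is log-concave, and it therefore inherits exponential moments from its limit. We also deduce the sharp asymptotics of the correlation functions and the large deviation principle.

## 1. Introduction

### The model

On the Riemann sphere $\hat{\mathbb C}$ let $g(x)=4(1+|x|^2)^{-2}$ and $dv=g\,d^2x$. The Sobolev spaces $H^r$ are those of the round metric, and $\langle f,\psi\rangle=\int f\psi\,dv$ pairs $H^{-1}$ with $H^1$. Let $X$ be the Gaussian free field with zero $v$-mean. Its covariance is the Green function
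$$G(x,y)=\ln\frac1{|x-y|}-\frac14\big(\ln g(x)+\ln g(y)\big)+\kappa,\qquad \kappa=\ln2-\tfrac12 .$$

Fix $\Lambda>0$, distinct points $z_1,\dots,z_n\in\mathbb C$, and real numbers $\chi_k$ with
$$\chi_k<2\ \text{ for all }k,\qquad m:=\sum_k\chi_k-4>0 .$$
By Picard's theorem (see [Tr]), the equation $\Delta\phi_*=2\pi\Lambda e^{\phi_*}$ has a unique smooth solution on $\mathbb C\setminus\{z_1,\dots,z_n\}$ with $\phi_*=-\chi_k\ln|z-z_k|+O(1)$ at $z_k$ and $\phi_*=-4\ln|z|+O(1)$ at $\infty$. Put
$$w=e^{\sum_k\chi_kG(z_k,\cdot)},\qquad \sigma=\ln(wg),\qquad d\nu_*=\frac\Lambda m\,e^{\phi_*}d^2x .$$
Since $\chi_k<2$, we have $w\in L^p(v)$ for some $p>1$.

The semiclassical regime is $\alpha_k=\chi_k/\gamma$, $\mu=\Lambda/\gamma^2$ and $\gamma\to0$. Set
$$Q=\frac2\gamma+\frac\gamma2,\qquad s=\frac{\sum_k\alpha_k-2Q}{\gamma}=\frac m{\gamma^2}-1,\qquad Z=\int w:\!e^{\gamma X}\!:dv ,$$
where colons denote Wick ordering. We use the construction of [DKRV], normalised as in [LRV, §2.1]. The **Liouville field** is
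$$\phi=X+\frac{\sigma+a-\ln Z}{\gamma}+\gamma\Big(\frac{\ln g}4-\frac\kappa2\Big).\tag{1}$$
Here the law of $X$ is weighted by $Z^{-s}/\mathbb E[Z^{-s}]$, and $a$ is an independent real variable with density proportional to $e^{sa-\mu e^a}$. The **correlation function** is
$$\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle=K\mu^{-s}\Gamma(s)\,\mathbb E[Z^{-s}],\tag{2}$$
where
$$K=\frac4\gamma\prod_kg(z_k)^{\frac{\alpha_k}2(Q-\frac{\alpha_k}2)}\exp\Big(\frac12\sum_{j\ne k}\alpha_j\alpha_kG(z_j,z_k)+\frac\kappa2\sum_k\alpha_k^2-2\kappa Q^2-\frac{s\kappa\gamma^2}2\Big).$$
The symbols $\mathbb P$ and $\mathbb E$ always refer to the unweighted free field.

### The results

The main theorem of [LRV] is the following. Numbers refer to the arXiv version of March 2019.

**Theorem A** ([LRV, Theorem 2.4]). *As $\gamma\to0$, the following hold in $H^{-1}$.*

1. *$\gamma\phi\to\phi_*$ in probability.*
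2. *$\phi-\phi_*/\gamma$ converges in law to $Y+X_m-\int X_m\,d\nu_*$. Here $Y\sim\mathcal N(0,1/m)$ is independent of $X_m$, and the law of $X_m$ has density proportional to*
$$D_0=\exp\Big(\frac m2\Big[\Big(\int X\,d\nu_*\Big)^2-\int:\!X^2\!:d\nu_*\Big]\Big)$$
*with respect to that of $X$.*

*The limit in 2 is the massive free field whose Cameron–Martin form is $\frac1{2\pi}\int|\nabla f|^2d^2x+\Lambda\int f^2e^{\phi_*}d^2x$.*

Two companion results involve the classical action. Let
$$\Omega_\varepsilon=\{|z|<1/\varepsilon\}\setminus\bigcup_kB(z_k,\varepsilon).$$
Write $[f]_k$ and $[f]_\infty$ for the means of $f$ on the circles $|z-z_k|=\varepsilon$ and $|z|=1/\varepsilon$, and put $B_\varepsilon(f)=\sum_k\chi_k[f]_k-4[f]_\infty$. For $f\in\sigma+H^1$, the regularised action of [LRV] is
$$S(f)=\lim_{\varepsilon\to0}\Big[\int_{\Omega_\varepsilon}\Big(\frac{|\nabla f|^2}{4\pi}+\Lambda e^f\Big)d^2x-B_\varepsilon(f)+\Big(8+\frac12\sum_k\chi_k^2\Big)\ln\frac1\varepsilon\Big].$$
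Set $S=+\infty$ on the rest of $H^{-1}$.

**Theorem B** (cf. [LRV, Proposition 2.3]). *With $b=\frac1{4\pi}\int(\phi_*-\sigma)\,dv$,*
$$\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle\sim4\sqrt{\frac{2\pi}m}\;e^{-b-\kappa(4+m/2)}\prod_kg(z_k)^{\chi_k/4}\;\mathbb E[D_0]\;e^{-S(\phi_*)/\gamma^2}.$$

**Theorem C** ([LRV, Proposition 2.5]). *The field $\gamma\phi$ satisfies a large deviation principle in $H^{-1}$, with speed $\gamma^{-2}$ and good rate function $S-S(\phi_*)$.*

The elementary constants in Theorem B are recomputed here and differ from those printed in that version of [LRV]. For example, the factor $\prod_k g(z_k)^{\chi_k/4}$, which comes from the term $\gamma/2$ in $Q$, is absent there. Theorem C is stated in $H^{-1}$, the space in which [LRV] prove it. We do not revisit their application to the previously known Takhtajan–Zograf formula.

### Previous work and what is new

After a Cameron–Martin shift, all three theorems rest on the bound
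$$\limsup_{\gamma\to0}\ \mathbb E\exp\Big(-\frac\theta{\gamma^2}\Big[\ln\int:\!e^{\gamma X}\!:d\nu-\gamma\int X\,d\nu\Big]\Big)<\infty\qquad(\theta>0)\tag{3}$$
for suitable probability measures $\nu$. The proof in [LRV, §5] uses:

- a splitting of the sphere into two discs and a white noise decomposition with positive correlations;
- a $\gamma$-dependent cutoff and several good events;
- a differential inequality derived from the FKG inequality;
- Kahane's inequality, combined with the Fyodorov–Bouchaud formula proved by Remy.

The disc with Dirichlet boundary conditions was treated earlier in [LRV0]. Cerclé [Ce] extended the semiclassical limit to surfaces with boundary. Gordina, Kopfer and Sturm [GKS] proved an analogue on even-dimensional manifolds, again using a white noise truncation with nonnegative correlations. Fan and Tu [FT] obtained convergence and large deviations for unit-area quantum discs.

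**What is new here is the proof.** We replace the whole list above by Lemma 1, a short consequence of Prékopa's theorem. The only estimate made on the chaos is its second moment. The proof of Theorem A is complete at the end of §4 and uses no result of [LRV].

We also obtain (3) without a positive lower bound on the density of $\nu$. That hypothesis is made in [LRV, Proposition 4.2], where it is expected to be unnecessary. It fails for $\nu_*$ if some $\chi_k<0$.

The shift in §4 and the use of Laplace transforms in §6 follow [LRV]. The principle that convex functions of Gaussians have light lower tails is known from Paouris–Valettas [PV] and Chen [Ch]. Liu and Xie [LX] observed that the logarithm of a chaos mass is a limit of such functions, and deduced moment comparisons from Ehrhard's inequality. Applied to the field $X-\int X\,d\nu$, their comparison would give another route to (3). Our argument needs neither Ehrhard's inequality nor these quantitative results.

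## 2. Convexity gives uniform integrability

We use Prékopa's theorem [Pr]: *if $F:\mathbb R^d\times\mathbb R\to[0,\infty)$ is log-concave, then so is $t\mapsto\int F(x,t)\,dx$.*

**Lemma 1.** *Let $U_\gamma$, $\gamma>0$, be real random variables, each a limit in law of convex functions of finite-dimensional standard Gaussian vectors. Suppose that $U_\gamma\to U_0$ in law as $\gamma\to0$, and that $\mathbb Ee^{-\theta U_0}<\infty$ for all $\theta>0$. Then*
$$\limsup_{\gamma\to0}\mathbb Ee^{-\theta U_\gamma}<\infty\qquad\text{for all }\theta>0 .$$

*Proof.* If $f$ is convex, then $\mathbf 1_{\{f(x)\le t\}}e^{-|x|^2/2}$ is log-concave in $(x,t)$. By Prékopa's theorem, the distribution function $F$ of $f(\xi)$, for $\xi$ standard Gaussian, satisfies
$$F(\tau t+(1-\tau)t')\ge F(t)^\tau F(t')^{1-\tau},\qquad 0<\tau<1 .$$
This inequality passes to limits in law: translate the three points by $\varepsilon>0$ so that they are continuity points, then let $\varepsilon\downarrow0$.

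Fix $\beta>\theta$. By the above, $p_\gamma(t)=e^{-\beta t}\,\mathbb P(U_\gamma\le t)$ is log-concave in $t$. By Markov's inequality,
$$p_0(t)\le e^{\beta t}\,\mathbb Ee^{-2\beta U_0}\to0\qquad(t\to-\infty).$$
Hence there are continuity points $t_0<t_1$ of $p_0$ with $p_0(t_0)<p_0(t_1)$. For small $\gamma$, convergence in law gives $p_\gamma(t_0)<p_\gamma(t_1)$.

For $t\le t_0$, log-concavity gives $p_\gamma(t_0)\ge\min\{p_\gamma(t),p_\gamma(t_1)\}$, so $p_\gamma(t)\le p_\gamma(t_0)\le e^{-\beta t_0}$. Thus $\mathbb P(U_\gamma\le t)\le e^{\beta(t-t_0)}$ for $t\le t_0$, and
$$\mathbb Ee^{-\theta U_\gamma}=\theta\int_{\mathbb R} e^{-\theta t}\,\mathbb P(U_\gamma\le t)\,dt\le\frac{\beta}{\beta-\theta}\,e^{-\theta t_0}.\qquad\blacksquare$$

## 3. The chaos to second order

### Standard facts

The Cameron–Martin space of $X$ is
$$\mathcal H=\Big\{h\in H^1:\int h\,dv=0\Big\},\qquad\|h\|^2=\frac1{2\pi}\int|\nabla h|^2d^2x .$$
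Write $(X,h)$ for the Gaussian variable associated with $h\in\mathcal H$. For any orthonormal basis $(e_j)$ of $\mathcal H$, we have $X=\sum_j\xi_je_j$ with $\xi_j=(X,e_j)$ independent standard Gaussians. Put $X_L=\sum_{j\le L}\xi_je_j$.

Call a measure *admissible* if it has a density in $L^p(v)$ for some $p>1$. If $\rho$ is an admissible signed measure, then $G\rho=\int G(\cdot,y)\,\rho(dy)$ belongs to $\mathcal H$, and $(X,G\rho)=\int X\,d\rho$. Multiplication by $e^h$ with $h\in\mathcal H$ preserves admissibility, because $e^h\in L^q(v)$ for all $q<\infty$ by Trudinger's inequality.

Let $\nu\neq0$ be a positive admissible measure. By Hölder's inequality, $e^{\delta|G|}\in L^1(\nu\otimes\nu)$ for some $\delta>0$. For small $\gamma$, the variables
$$M_\gamma=\int:\!e^{\gamma X}\!:d\nu,\qquad W_j=\int:\!X^j\!:d\nu$$
are therefore the $L^2$ limits of their mollified versions, and $M_\gamma>0$ almost surely. We use three textbook Gaussian identities, each obtained from the mollified field by passing to the limit (see [Ja], [Be]).

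- **Wick expansion.** $M_\gamma=\sum_{j\ge0}\gamma^jW_j/j!$. The sum is orthogonal, and $\mathbb EW_j^2=j!\iint G^j\,d\nu\,d\nu$.
- **Conditioning.** The conditional expectation of $M_\gamma$ or $W_j$ given $\xi_1,\dots,\xi_L$ is obtained by replacing $X$ by $X_L$. These martingales converge almost surely and in $L^2$.
- **Cameron–Martin formula.** For $h\in\mathcal H$ and measurable $\Phi\ge0$,
$$\mathbb E\,\Phi(X,M_\gamma)=\mathbb E\Big[\Phi\Big(X+\frac h\gamma,\int e^h:\!e^{\gamma X}\!:d\nu\Big)\,e^{-(X,h)/\gamma-\|h\|^2/(2\gamma^2)}\Big].\tag{4}$$

### The key proposition

**Proposition 2.** *Let $\nu$ be an admissible probability measure, and put*
$$U_\gamma=\gamma^{-2}(\ln M_\gamma-\gamma W_1),\qquad U_0=\tfrac12(W_2-W_1^2).$$
*Then $U_\gamma\to U_0$ in probability. Moreover, for every $\theta>0$, the bound (3) holds and*
$$M_\gamma e^{-\theta U_\gamma}\to e^{-\theta U_0}\quad\text{in }L^1 .$$

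*Proof.* We check the three hypotheses of Lemma 1.

*Convergence.* The Wick expansion gives $M_\gamma=1+\gamma W_1+\frac{\gamma^2}2W_2+R_\gamma$, where, for $\gamma^2\le\delta$,
$$\mathbb ER_\gamma^2=\sum_{j\ge3}\frac{\gamma^{2j}}{j!}\iint G^j\,d\nu\,d\nu\le\frac{\gamma^6}{\delta^3}\iint e^{\delta|G|}\,d\nu\,d\nu .$$
Since $\ln(1+x)=x-x^2/2+O(|x|^3)$ near $0$, it follows that $U_\gamma\to U_0$ in probability. Also $M_\gamma\to1$ in $L^2$.

*Convexity.* By conditioning, $\gamma^2U_\gamma$ is the almost sure limit as $L\to\infty$ of
$$\ln\int\exp\Big(\sum_{j\le L}\big(\gamma\xi_je_j-\tfrac12\gamma^2e_j^2\big)\Big)d\nu-\gamma\sum_{j\le L}\xi_j\int e_j\,d\nu .$$
The first term is finite, since the integrand is at most $\exp(\frac12\sum_{j\le L}\xi_j^2)$. It is convex in $(\xi_1,\dots,\xi_L)$ by Hölder's inequality. The second term is linear.

*Integrability of the limit.* The quadratic form $q(f)=\int f^2d\nu-(\int f\,d\nu)^2$ on $\mathcal H$ is nonnegative. It is compact, by Rellich's theorem and Hölder's inequality. Choose the basis $(e_j)$ to diagonalise it, with eigenvalues $\lambda_j\ge0$. Then
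$$\int:\!X_L^2\!:d\nu-\Big(\int X_L\,d\nu\Big)^2=\sum_{j\le L}\lambda_j(\xi_j^2-1)-\mathbb E\Big(\int X_L\,d\nu\Big)^2 .$$
The left side converges to $2U_0$ in $L^2$, because the Gaussian variables $\int X_L\,d\nu$ also converge in $L^4$. Hence $\sum_j\lambda_j^2<\infty$ and
$$2U_0=\sum_j\lambda_j(\xi_j^2-1)-\mathbb EW_1^2.\tag{5}$$
By Fatou's lemma,
$$\mathbb Ee^{-\theta U_0}\le e^{\theta\,\mathbb EW_1^2/2}\prod_j\frac{e^{\theta\lambda_j/2}}{\sqrt{1+\theta\lambda_j}}<\infty .$$

Lemma 1 now gives (3). Applying (3) with $4\theta$ shows that $e^{-\theta U_\gamma}$ is bounded in $L^4$ for small $\gamma$, so it converges to $e^{-\theta U_0}$ in $L^2$. Multiplying by $M_\gamma$, which tends to $1$ in $L^2$, finishes the proof. $\blacksquare$

## 4. Proof of Theorem A

**The classical solution.** Away from the points $z_k$ we have $\Delta\sigma=\frac m2g$. So the bounded function $u_*=\phi_*-\sigma$ satisfies
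$$\Delta u_*=2\pi\Lambda e^{\phi_*}-\tfrac m2g$$
there. The measure $e^{\phi_*}d^2x=we^{u_*}dv$ is admissible. Since $u_*$ is bounded, its singularities at the $z_k$ and at $\infty$ are removable, and the equation holds in distributions on $\hat{\mathbb C}$.

Integrating the equation shows that $\nu_*$ is a probability measure. Inverting the Laplacian gives
$$u_*=b+h_*,\qquad h_*=-mG\nu_*\in\mathcal H,$$
where $b$ is the mean of $u_*$. Thus $we^{h_*}dv=A\,d\nu_*$, with $A=e^{-b}m/\Lambda$.

**The shift.** Use the notation of §3 with $\nu=\nu_*$. Shifting $X$ by $h_*/\gamma$ turns $Z$ into $AM_\gamma$, and $(X,h_*)=-mW_1$. The Cameron–Martin formula gives
$$\mathbb E\big[\Phi(X,Z)Z^{-s}\big]=A^{-s}e^{-\|h_*\|^2/(2\gamma^2)}\;\mathbb E\big[\Phi(X+h_*/\gamma,\,AM_\gamma)\,D_\gamma\big],\tag{6}$$
where
$$D_\gamma=M_\gamma^{-s}e^{mW_1/\gamma}=M_\gamma e^{-mU_\gamma}.$$
By (1) and (6), $\phi-\phi_*/\gamma$ has the same law as
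$$\Big(X-\frac{\ln M_\gamma}\gamma\Big)+\frac{a-\ln(m/\Lambda)}\gamma+\gamma\Big(\frac{\ln g}4-\frac\kappa2\Big),\tag{7}$$
where $X$ is weighted by $D_\gamma/\mathbb ED_\gamma$ and $a$ is independent of $X$.

**The limit.** By Proposition 2, $D_\gamma\to e^{-mU_0}=D_0$ in $L^1$, and
$$\gamma^{-1}\ln M_\gamma=W_1+\gamma U_\gamma\to W_1$$
in probability. So the first term of (7) converges in law to $X_m-\int X_m\,d\nu_*$.

The variable $T=\mu e^a$ has the Gamma law with shape $s$ and scale $1$, and the second term of (7) equals $\gamma^{-1}\ln\frac T{s+1}$. Since $(T-s)/\sqrt s$ converges in law to $\mathcal N(0,1)$ and $\gamma^2s\to m$, this term converges in law to $\mathcal N(0,1/m)$.

The third term is deterministic and tends to $0$ in $H^{-1}$. This proves assertion 2. Assertion 1 follows on multiplying by $\gamma$.

**Identification.** By (5), under the normalised weight $D_0$ the $\xi_j$ are independent centred Gaussians with variances $(1+m\lambda_j)^{-1}$. So the limit is the series, with independent standard Gaussian coefficients, of the functions
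$$m^{-1/2}\qquad\text{and}\qquad(1+m\lambda_j)^{-1/2}\Big(e_j-\int e_j\,d\nu_*\Big),\quad j\ge1 .$$
These functions form an orthonormal basis of $H^1$ for the form $\frac1{2\pi}\int|\nabla f|^2d^2x+m\int f^2d\nu_*$. This identifies the limit as the massive free field. $\blacksquare$

## 5. Proof of Theorem B

For $u=h+c$ with $h\in\mathcal H$ and $c\in\mathbb R$, put
$$I(u)=\tfrac12\|h\|^2+\Lambda e^c\int we^h\,dv-mc .$$
Set $I=+\infty$ on $H^{-1}\setminus H^1$.

**Lemma 3.** *For $u\in H^1$ we have $S(\sigma+u)=S_0+I(u)$, where*
$$S_0=8\kappa-\frac\kappa2\sum_k\chi_k^2-\sum_k\chi_k\Big(1-\frac{\chi_k}4\Big)\ln g(z_k)-\frac12\sum_{j\ne k}\chi_j\chi_kG(z_j,z_k).$$

*Proof.* Put $\ell=\ln(1/\varepsilon)$. On $\partial\Omega_\varepsilon$, the outward normal derivative of $\sigma$ is $\chi_k/\varepsilon+O(1)$ on the $k$-th small circle, and $-4\varepsilon+O(\varepsilon^2)$ on the large circle. For $f=u$ or $f=\sigma$, the means of $|f|$ on these circles are $O(\ell)$. Green's formula therefore gives
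$$\frac1{2\pi}\int_{\Omega_\varepsilon}\nabla\sigma\cdot\nabla f\,d^2x=B_\varepsilon(f)-\frac m{4\pi}\int f\,dv+o(1).$$
Expanding $|\nabla(\sigma+u)|^2$ and using this for both choices of $f$, we find
$$S(\sigma+u)-I(u)=\lim_{\varepsilon\to0}\Big[-\frac12B_\varepsilon(\sigma)-\frac m{8\pi}\int\sigma\,dv+\Big(8+\frac12\sum_k\chi_k^2\Big)\ell\Big].$$
The formulas for $g$ and $G$ give $\int\sigma\,dv=8\pi(\ln2-1)$ and
$$[\sigma]_k=\chi_k(\ell+\kappa)+\Big(1-\frac{\chi_k}2\Big)\ln g(z_k)+\sum_{j\ne k}\chi_jG(z_j,z_k)+o(1),$$
$$[\sigma]_\infty=2\ln2-4\ell+\sum_k\chi_k\Big(\frac{\ln2-1}2-\frac{\ln g(z_k)}4\Big)+o(1).$$
Substituting, and using $4\ln2+4(\ln2-1)=8\kappa$, yields $S_0$. $\blacksquare$

We now evaluate the three factors of (2). Direct substitution gives
$$K=\frac4\gamma\,e^{-\kappa(4+m/2)}\prod_kg(z_k)^{\chi_k/4}\;e^{-S_0/\gamma^2}.$$
Stirling's formula gives
$$\mu^{-s}\Gamma(s)\sim\gamma\Lambda\sqrt{2\pi}\,m^{-3/2}\Big(\frac m{e\Lambda}\Big)^{m/\gamma^2}.$$
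Finally, (6) with $\Phi=1$ and Proposition 2 give
$$\mathbb E[Z^{-s}]\sim A^{1-m/\gamma^2}e^{-\|h_*\|^2/(2\gamma^2)}\,\mathbb E[D_0] .$$
Multiply these, using $A=e^{-b}m/\Lambda$ and $I(u_*)=\frac12\|h_*\|^2+m-mb$. Since $S_0+I(u_*)=S(\phi_*)$ by Lemma 3, Theorem B follows. $\blacksquare$

## 6. Proof of Theorem C

By (1), $\gamma\phi-\sigma$ differs from $\gamma X+a-\ln Z$ by a deterministic term tending to $0$ in $H^{-1}$. Such a term does not affect a large deviation principle with a good rate function.

The law of $\gamma X+a-\ln Z$ is the normalisation of the measure $N_\gamma$ defined by
$$N_\gamma(F)=\int_{\mathbb R}\mathbb E\big[F(\gamma X+a-\ln Z)Z^{-s}\big]e^{sa-\mu e^a}da=\int_{\mathbb R}\mathbb E\big[F(\gamma X+c)\,e^{sc-\mu e^cZ}\big]dc .$$
By §5, $\gamma^2\ln N_\gamma(1)\to-I(u_*)$. In view of Lemma 3, it suffices to prove the large deviation bounds for $N_\gamma$ with the function $I$.

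**Goodness.** For $h\in\mathcal H$ put $A_h=\int we^h\,dv$. Jensen's inequality gives $A_h\ge4\pi$, so the sublevel sets of $I$ are bounded in $H^1$. By Rellich's theorem and Fatou's lemma, $h\mapsto A_h$ is lower semicontinuous along weakly convergent sequences. The sublevel sets of $I$ are therefore compact in $H^{-1}$. Note also that $I$ is convex.

**Lower bound.** Let $O\subset H^{-1}$ be open and let $u=h+c_0\in O\cap H^1$. Restrict the integral defining $N_\gamma(O)$ to $|c-c_0|\le\gamma$, and shift $X$ by $h/\gamma$. The integrand becomes
$$\mathbf 1_O(\gamma X+h+c)\,\exp\Big(sc-\mu e^c\int we^h:\!e^{\gamma X}\!:dv-\frac{(X,h)}\gamma-\frac{\|h\|^2}{2\gamma^2}\Big).$$
The chaos integral tends to $A_h$ in $L^2$. Fix $\eta>0$. With probability tending to one, for all such $c$, the indicator equals $1$ and the exponent is at least $-(I(u)+\eta)/\gamma^2$. Hence
$$\liminf_{\gamma\to0}\gamma^2\ln N_\gamma(O)\ge-I(u).$$

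**Laplace transforms.** For $\psi\in H^1$ and $\theta>0$, the functional
$$J(h)=\tfrac12\|h\|^2-\langle h,\psi\rangle+\theta\ln A_h$$
on $\mathcal H$ is coercive and weakly sequentially lower semicontinuous. Let $h$ be a minimiser, and put $d\nu=we^h\,dv/A_h$, an admissible probability measure.

The Euler–Lagrange equation is $h=G(\psi v-\theta\nu)$, so $(X,h)=\langle X,\psi\rangle-\theta W_1$. Shifting by $h/\gamma$ and applying Proposition 2 gives
$$\mathbb E\big[e^{\langle X,\psi\rangle/\gamma}Z^{1-\theta/\gamma^2}\big]=A_h\,e^{-J(h)/\gamma^2}\,\mathbb E\big[M_\gamma e^{-\theta U_\gamma}\big]=e^{-(\min J+o(1))/\gamma^2}.\tag{8}$$

Suppose that $\theta_\psi:=m+\int\psi\,dv>0$, and take $\theta=\theta_\psi$. The first formula for $N_\gamma$, Stirling's formula and (8) give
$$\gamma^2\ln N_\gamma\big(e^{\langle\cdot,\psi\rangle/\gamma^2}\big)\longrightarrow\theta\ln\frac\theta\Lambda-\theta-\min J=I^*(\psi).\tag{9}$$
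Here $I^*(\psi)=\sup_u\{\langle u,\psi\rangle-I(u)\}$. The last equality follows by writing $u=h+c$ and maximising first over $c$.

**Upper bound for compact sets.** Since $I$ is convex and lower semicontinuous, the Fenchel–Moreau theorem gives
$$I(u)=\sup_{\psi\in H^1}\{\langle u,\psi\rangle-I^*(\psi)\}.$$
The supremum may be restricted to $\theta_\psi>0$. Indeed, if $\theta_\psi<0$, then $I^*(\psi)=\infty$, as one sees by letting $c\to-\infty$. If $\theta_\psi=0$, replace $\psi$ by $t\psi$ and let $t\uparrow1$, using
$$\theta_{t\psi}=(1-t)m>0,\qquad I^*(t\psi)\le tI^*(\psi)+(1-t)I^*(0).$$

So if $r<I(u)$, then $u$ lies in an open half-space $\{\langle\cdot,\psi\rangle>I^*(\psi)+r\}$ with $\theta_\psi>0$. By (9) and Markov's inequality, this half-space has $N_\gamma$-measure at most $e^{-(r+o(1))/\gamma^2}$. A compact set on which $I>r$ is covered by finitely many such half-spaces. This gives the upper bound for compact sets.

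**Exponential tightness.** The sets
$$\Big\{f+c:\ \langle f,1\rangle=0,\ \|f\|_{H^{-1/2}}\le R,\ |c|\le R\Big\}$$
are compact in $H^{-1}$. Applying (9) with the constants $\psi=\pm m/(8\pi)$ gives, for small $\gamma$,
$$N_\gamma(|c|>R)\le e^{(C-mR/2)/\gamma^2}.$$
For the mean-zero part $f=\gamma X$, the Cauchy–Schwarz inequality gives
$$N_\gamma\big(\|f\|_{H^{-1/2}}>R\big)\le\mu^{-s}\Gamma(s)\;\mathbb E[Z^{-2s}]^{1/2}\;\mathbb P\big(\|X\|_{H^{-1/2}}>R/\gamma\big)^{1/2}.$$
The first two factors are $e^{O(1/\gamma^2)}$. For the second, use $Z^{-2s}\le1+Z^{1-2m/\gamma^2}$ and (8) with $\psi=0$, $\theta=2m$. The last factor is at most $Ce^{-R^2/(C\gamma^2)}$ by Fernique's theorem, since $X$ is a Gaussian vector in $H^{-1/2}$.

Thus $N_\gamma$ is exponentially tight, and the upper bound extends to all closed sets. $\blacksquare$
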